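\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
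\newcommand{\Sn}{S_{\mathrm{near}}}
\newcommand{\Sf}{S_{\mathrm{far}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Early-warning inverse source problem for a self-gravitating heterogeneous Earth: gravity and seismometer data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We recover the location and the time-dependent moment tensor of a source from measurements over an arbitrarily short time $t_0$. The model is the elasto-gravitational system with self-gravitation, rotation, prestress, and bounded measurable anisotropic coefficients. We prove uniqueness and Lipschitz stability for two kinds of data. The first is the perturbation of the gravitational field on a ball outside the medium. The second is the record of ground-based seismometers, in which that perturbation is cancelled to leading order by the ground motion it induces. The seismometers may occupy any small piece of the surface where the medium is regular and isotropic. For constant moment tensors, the optimal stability constants have order $t_0^{-2}$ and $t_0^{-3}$, respectively. Stability was previously known for the first kind of data, in a homogeneous isotropic medium without self-gravitation.
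\end{abstract}

\noindent\textbf{Keywords:} inverse problems, Lipschitz stability, self-gravitation, prompt elasto-gravity signals.

\noindent\textbf{Mathematics Subject Classification:} 35R30, 35Q86, 35L53, 31B20.

\section{Introduction}

\subsection{Definition of the problem}

This paper concerns the recovery of an earthquake source from signals that reach the observer ahead of the elastic waves. The Earth is a bounded domain $\Omega\subset\R^3$ with outward normal $\nu$. Its displacement $\bu$ solves
\begin{equation}\label{elastic}
\begin{cases}
\rho\,\cD\bu-\dv(\CC\nabla\bu)+\beta\rho\nabla S=\bff & \text{in }\Omega\times(0,T),\\
(\CC\nabla\bu)\nu=0 & \text{on }\partial\Omega\times(0,T),\\
\bu=\bu_t=0 & \text{at }t=0,
\end{cases}
\qquad \cD\bu:=\bu_{tt}+2\omega\times\bu_t+\BB\bu .
\end{equation}
Here $\rho(x)$ is the density, $\CC(x)$ is the stiffness tensor including prestress, $\omega$ is the angular velocity, and $\BB(x)$ stands for the Hessian of the reference geopotential. The value $\beta=1$ gives the self-gravitating equations \cite{DT,dHHP}, and $\beta=0$ gives the Cowling approximation. The perturbation $S$ of the gravitational potential, written $S^-$ inside $\Omega$ and $S^+$ outside, solves
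\begin{equation}\label{poisson}
\begin{cases}
\Delta S^-=-\kappa\dv(\rho\bu)\ \text{ in }\Omega,\qquad \Delta S^+=0\ \text{ in }\R^3\setminus\overline\Omega,\\
S^-=S^+,\quad(\nabla S^-+\kappa\rho\bu)\cdot\nu=\nabla S^+\cdot\nu\ \text{ on }\partial\Omega,\\
S^+\to0\ \text{ as }|x|\to\infty,
\end{cases}
\end{equation}
where $\kappa>0$ is $4\pi$ times the gravitational constant. The source is
\begin{equation}\label{source}
\bff(x,t)=-M(t)\nabla q_P(x),\qquad q_P(x):=q(|x-P|),
\end{equation}
with a fixed profile $q$. We want to find $P$ and $M$ from one of the following measurements, taken for $0\le t\le t_0$:
\begin{itemize}
\item \emph{Gravity data:} the field $\nabla S^+$ on a ball outside $\Omega$.
\item \emph{Seismometer data:} the field
\begin{equation}\label{record}
\ba:=\cD\bu+\nabla S^+
\end{equation}
on an open piece $\Gamma$ of $\partial\Omega$.
\end{itemize}
The field $\ba$ is the perturbation of the specific force. It is what an instrument fixed to the ground records, if the tilt of its axes is neglected. For $\omega=0$ and $\BB=0$ it is the observable $\bu_{tt}+\nabla S^+$ of \cite{Vallee,Juhel}.

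\subsection{Context}

An earthquake redistributes mass, and the resulting change of gravity is felt everywhere before the P wave arrives. Harms et al.\ \cite{Harms} computed this change in an unbounded homogeneous medium without self-gravitation. It is a quadrupole field, proportional to the second time integral of the seismic moment. A ground-based instrument sees much less. As Heaton \cite{Heaton} pointed out, the ground falls in the same field as the test mass, so the two terms of \eqref{record} cancel at first. The prompt elasto-gravity signals (PEGS) observed and modelled in \cite{Vallee,Juhel} are what remains after this cancellation.

The mathematical study of the inverse problem was begun by Baldassari, de Hoop, Francini and Vessella \cite{BdHFV}. They prove uniqueness and Lipschitz stability from gravity data when $\beta=0$, $\omega=0$, $\BB=0$, the medium is homogeneous and isotropic, $\Omega$ is convex and $C^2$, and $M$ is constant with $m_0\le|M|\le M_0$. Their argument rests on two facts: $\bu$ vanishes near $\partial\Omega$ at early times, and gradients of harmonic functions solve the static Lam\'e system. The first fails under self-gravitation, and the second fails for variable coefficients. They leave the self-gravitating problem open, and note that it is the relevant one for ground-based seismometers. We know of no later result on this question.

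The direct problem with self-gravitation is studied in \cite{dHHP}, and a coefficient inverse problem in \cite{BdHK}. For the recovery of sources from the waves themselves, which requires waiting for their arrival, see for example \cite{dHOT,HK}.

\subsection{Contribution and organization of the paper}

We solve the self-gravitating problem for both kinds of data.
\begin{itemize}
\item For gravity data we prove a two-sided Lipschitz estimate (Theorem \ref{t:gravity}). The domain is only Lipschitz, the coefficients are only bounded, and $M$ depends arbitrarily on time.
\item For seismometer data we prove Lipschitz stability in the same generality, except that the medium must be regular near $\Gamma$ and isotropic on $\Gamma$ (Theorem \ref{t:seismo}). There is no condition on the size or shape of $\Gamma$.
\item For constant $M$, the optimal constants have order $t_0^{-2}$ and $t_0^{-3}$ (Corollary \ref{c:step}). The second bound can fail without isotropy on $\Gamma$ (Remark \ref{r:aniso}).
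\item Uniqueness extends to an unknown finite number of sources. Gravity data locate a single source even if the medium is unknown (Theorem \ref{t:unique}).
\end{itemize}

For gravity data we test the equation against gradients of harmonic functions, as in \cite{BdHFV}. The elastic term no longer vanishes, but it is a Volterra perturbation. For seismometer data we subtract the free fall of the ground. Free fall in a potential $V$ violates the traction-free condition by a multiple of $(\nabla^2V)\nu$, and a Rellich identity shows that the record controls this defect. The main difficulty is then to show that the defect cannot vanish on a piece of surface. We prove this for every finite sum of multipoles (Theorem \ref{t:rigid}).

Section \ref{s:direct} treats the direct problem and its early-time behaviour. Section \ref{s:inverse} states the main results and proves them, starting with uniqueness. Appendix \ref{s:app} contains the proofs of the energy estimates.

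\subsection{Notation}

We write $B_r(x)$ for open balls and $\Omega_h=\{x\in\Omega:\dist(x,\partial\Omega)>h\}$. For matrices, $A\cdot A'=A_{ij}A'_{ij}$ and $(\nabla\bu)_{ij}=\partial_ju_i$. The space of real symmetric $3\times3$ matrices with zero trace is $\mathbb S$. The spaces $L^2$, $H^1$, $H^1_0$ consist of vector fields on $\Omega$ unless another set is indicated, and $\|\cdot\|$ is the $L^2$ norm. Integration in time is denoted by
\[
Iw(t)=\int_0^tw(t')\,dt'.
\]
The positive constants $C$ and $t_*\le\min\{1,T\}$ may change from line to line. They depend on $\Omega$, the coefficients, $q$, $T$, the depth $d_0$ introduced below, and the measurement set. Unless stated otherwise, they do not depend on the sources or on $t_0$.

\section{The direct problem}\label{s:direct}

Let $\Omega$ be a bounded Lipschitz domain, $\omega\in\R^3$, and $\beta\in\{0,1\}$. The coefficients $\rho$, $\BB$, $\CC$ are bounded and measurable, with $\rho\ge\rho_0>0$ and $\CC A\cdot A'=A\cdot\CC A'$. We assume that the form $\cE(\bv,\xi):=\int_\Omega\CC\nabla\bv\cdot\nabla\xi$ satisfies G\aa rding's inequality
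\begin{equation}\label{garding}
\cE(\bv,\bv)\ge c_0\|\bv\|_{H^1}^2-c_1\|\bv\|^2\qquad\text{for all }\bv\in H^1,
\end{equation}
with $c_0>0$. By Korn's inequality, this holds for elasticity tensors that are uniformly positive on symmetric matrices. It persists when a sufficiently small prestress is added.

Fix $d_0>0$. As in \cite{BdHFV}, the function $q(|x|)$ is $C^2$, vanishes for $|x|\ge d_0/2$, and has integral $1$ over $\R^3$. In \eqref{source} we take
\[
P\in\Omega_{d_0},\qquad M\in L^2(0,T;\mathbb S).
\]
In this section, $\bff$ is any element of $L^1(0,T;L^2)$ that vanishes outside $\Omega_{d_0/2}$.

With $\Phi(x)=1/(4\pi|x|)$, the weak solution of \eqref{poisson} is $S=\cN[\rho\bu]$, where
\[
\cN[\bg](x):=\kappa\int_\Omega\nabla\Phi(x-y)\cdot\bg(y)\,dy,\qquad \|\nabla\cN[\bg]\|_{L^2(\R^3)}\le\kappa\|\bg\|.
\]
For $M\in\mathbb S$ and $|x-P|>d_0/2$, the mean value property gives
\begin{equation}\label{quadrupole}
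\cN[-M\nabla q_P](x)=V_{M,P}(x):=-\frac{3\kappa}{4\pi}\,\frac{M(x-P)\cdot(x-P)}{|x-P|^5}.
\end{equation}

Gravity data are taken on a ball $B:=B_{r_0}(\bar x)$ whose closure is disjoint from $\overline\Omega$. Seismometer data are taken on $\Gamma:=\partial\Omega\cap B_r(x_0)$, where $x_0\in\partial\Omega$. We set $U_s:=\Omega\cap B_s(x_0)$. For seismometer data only, we use the following local assumptions, with $0<r<R\le d_0/2$.
\begin{itemize}
\item[(H1)] $\partial\Omega\cap B_R(x_0)$ is $C^2$, and $\rho$, $\BB$, $\CC$ are Lipschitz in $U_R$.
\item[(H2)] On $\Gamma$ we have $\CC A=\lambda(x)(\tr A)\,\mathrm{Id}+\mu(x)(A+A^\top)$, with $\mu>0$.
\end{itemize}
Note that $\bff=0$ in $U_R$.

\subsection{Existence, uniqueness, and regularity of solutions}

\begin{theorem}\label{t:direct}
Problem \eqref{elastic}--\eqref{poisson} has a unique weak solution $\bu\in C([0,T];H^1)\cap C^1([0,T];L^2)$, and
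\begin{equation}\label{energy}
\|\bu_t(t)\|+\|\bu(t)\|_{H^1}\le C\int_0^t\|\bff\|.
\end{equation}
If $\bff$ is smooth in time and vanishes near $t=0$, the same holds for $\bu$, with values in $H^1$.
\end{theorem}

\begin{proof}
The form $\cE$ defines a semibounded self-adjoint operator in $L^2(\rho\,dx)$ with form domain $H^1$. Its wave equation generates a strongly continuous group on $H^1\times L^2$. The terms $2\omega\times\bu_t$, $\BB\bu$ and $\beta\nabla\cN[\rho\bu]$ are bounded perturbations of the generator. Duhamel's formula gives the solution and \eqref{energy}. The last assertion follows from invariance under time translations.
\end{proof}

\subsection{Energy estimates}

Let $\cH$ be $H^1$ or $H^1_0$. Given $F\in L^1(0,T;L^2)$ and $G\in W^{1,1}(0,T;\cH')$ with $G(0)=0$, consider the problem without the nonlocal term:
\begin{equation}\label{local}
\int_\Omega\rho\,\cD\by\cdot\xi+\cE(\by,\xi)=\int_\Omega F\cdot\xi+G(\xi)\quad\text{for all }\xi\in\cH,\qquad \by(0)=\by_t(0)=0.
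\end{equation}
The next three propositions are of a standard kind. Their proofs are in Appendix \ref{s:app}.

\begin{proposition}\label{p:energy}
Problem \eqref{local} has a unique solution in $C([0,T];\cH)\cap C^1([0,T];L^2)$.
\begin{itemize}
\item[(i)] We have $\|\by_t(t)\|+\|\by(t)\|_{H^1}\le C\int_0^t(\|F\|+\|G_t\|_{\cH'})$.
\item[(ii)] For $0<\tau\le\min\{1,T\}$ put $\|\xi\|_\tau^2:=\tau^{-1}\|\xi\|^2+\tau\|\xi\|_{H^1}^2$. Then $\|\xi\|_{L^2(\partial\Omega)}\le C\|\xi\|_\tau$. If $F=0$ and $|G_t(\xi)|\le L\|\xi\|_\tau$ on $(0,\tau)$ for all $\xi$, then $\|\by(\tau)\|_{L^2(\partial\Omega)}\le CL\tau^2$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p:speed}
There is $c>0$ with the following property. Let $K$ be closed, and suppose that the right-hand side of \eqref{local} is zero whenever $\xi$ vanishes near $K$. Then $\by(x,t)=0$ for $\dist(x,K)>ct$.
\end{proposition}

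\begin{proposition}\label{p:rellich}
Assume \textup{(H1)} and $ct_0<r/2$, $t_0\le t_*$. Let $\psi\in C_c^\infty(B_{r/2}(x_0),\R^3)$, and let $\theta\in C^\infty([0,t_0])$ vanish near $t_0$. There is $\bz\in C^\infty([0,t_0];H^2)$, supported in a compact subset of $B_r(x_0)$ and vanishing near $t=t_0$, such that
\begin{equation}\label{adjoint}
\rho(\bz_{tt}+2\omega\times\bz_t+\BB^\top\bz)=\dv(\CC\nabla\bz)\ \text{ in }\Omega,\qquad \bz=\theta\psi\ \text{ on }\partial\Omega.
\end{equation}
Its traction $\bb:=(\CC\nabla\bz)\nu$ satisfies
\[
\|\bb\|_{L^2(\Gamma\times(0,t_0))}+\sup_t\big(\|\bz_t\|+\|\bz\|_{H^1}\big)\le C_\psi\|\theta'\|_{L^2(0,t_0)}.
\]
\end{proposition}

\subsection{Early-time behaviour}

Put $n_k(t):=\|I^k\bff(t)\|$. Let $w$ be a quantity that depends linearly and causally on $\bff$ and commutes with time translations. We write
\[
w=O_k\ \text{ in }Y\qquad\text{if}\qquad\|w(t)\|_Y\le C\int_0^tn_k\quad\text{for every }\bff.
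\]
Thus \eqref{energy} gives $\bu=O_0$ in $H^1$. We shall use three rules.
\begin{itemize}
\item If $w=O_{k+1}$, then $w=O_k$, because $n_{k+1}\le In_k$.
\item If $w=O_k$, then $Iw=O_{k+1}$, because $Iw$ corresponds to the source $I\bff$.
\item If $w=O_k$ with $k\ge1$, then $w$ is $C^1$ in time and $w_t=O_{k-1}$. This is clear for sources that are smooth in time and vanish near $t=0$, and these are dense.
\end{itemize}

\begin{proposition}\label{p:expansion}
We have $\rho\bu-I^2\bff=O_2$ in $(H^1)'$. Consequently,
\begin{equation}\label{gravity-exp}
\big\|\nabla S(t)-\nabla\cN[I^2\bff(t)]\big\|_{L^2(B)}\le C\int_0^tn_2,\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Integrating the weak form of \eqref{elastic} twice in time gives, for $\xi\in H^1$,
\[
\int_\Omega(\rho\bu-I^2\bff)\cdot\xi=-\cE(I^2\bu,\xi)-\int_\Omega\rho\,\big(2\omega\times I\bu+\BB I^2\bu+\beta\nabla I^2S\big)\cdot\xi.
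\]
By \eqref{energy} for the source $I^2\bff$, the right-hand side is at most $C\|\xi\|_{H^1}\int_0^tn_2$. For \eqref{gravity-exp}, take $\xi=\partial_i\nabla\Phi(x-\cdot)$ with $x\in B$.
\end{proof}

Near $\Gamma$ there is no direct wave at early times, and $\bu$ is much smaller than \eqref{energy} suggests. Given $s<R$, take $\chi\in C_c^\infty(B_R(x_0))$ equal to $1$ near $\overline{B_s(x_0)}$, and split
\[
S=\Sn+\Sf,\qquad \Sn:=\cN[\chi\rho\bu].
\]

\begin{proposition}\label{p:near}
Assume \textup{(H1)} and let $s<R$. There is $t_*>0$ such that, for $t\le t_*$,
\[
\bu=O_3\ \text{ and }\ \nabla\Sn=O_3\ \text{ in }H^1(U_s),\qquad \Sf-\cN[I^2\bff]=O_2\ \text{ in }C^3\big(\overline{B_s(x_0)}\big).
\]
\end{proposition}

\begin{proof}
The last assertion follows from Proposition \ref{p:expansion}. We test against $(1-\chi)\nabla\Phi(x-\cdot)$ and its $x$-derivatives, and use $\chi\bff=0$.

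Let $s<s'<R$, with $\chi$ supported in $B_{s'}(x_0)$. The function $\Sn$ solves a transmission problem with $L^2$ right-hand side and $H^{1/2}$ jump of the normal derivative. Across a $C^2$ interface such solutions are $H^2$ on each side \cite[Theorem 4.20]{McLean}. Hence
\begin{equation}\label{near}
\|\nabla\Sn\|_{H^1(U_s)}\le C\|\bu\|_{H^1(U_{s'})},
\end{equation}
and therefore
\begin{equation}\label{boot1}
\|\nabla IS\|_{H^1(U_s)}\le C\big(\|I\bu\|_{H^1(U_{s'})}+n_3+In_3\big).
\end{equation}

Next put $\bg:=-\beta\chi\nabla S\in C([0,T];H^1)$. By Proposition \ref{p:speed}, for small $t$ the field $\bu$ agrees in $U_s$ with the solution of \eqref{local} for $\cH=H^1$, $F=\rho\bg$, $G=0$. That solution equals $I^2\bg+\by$, where $\by$ solves \eqref{local} with
\[
F=-\rho\,(2\omega\times I\bg+\BB I^2\bg),\qquad G=-\cE(I^2\bg,\cdot).
\]
Proposition \ref{p:energy}(i) gives
\begin{equation}\label{boot2}
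\|\bu(t)\|_{H^1(U_s)}\le C\int_0^t\|\nabla IS\|_{H^1(U_{s'})}.
\end{equation}

Estimates \eqref{boot1} and \eqref{boot2} hold for all $s<s'<R$, on time intervals depending on the radii. So if $\bu=O_k$ in $H^1(U_{s})$ for all $s<R$ and some $k\le2$, then the same holds with $k+1$. Starting from $k=0$, three steps give $\bu=O_3$. Finally, \eqref{near} gives $\nabla\Sn=O_3$.
\end{proof}

The proof shows that $\nabla S^-$ has a trace on $\Gamma$ for all $t$, and there $\nabla S^+=\nabla S^-+\kappa\rho(\bu\cdot\nu)\nu$. Hence $\ba$ is a distribution in time with values in $L^2(\Gamma)$. Since $\bu_{tt}=O_1$ in $H^1(U_r)$, the map $\bff\mapsto\ba$ is continuous into $C([0,t_*];L^2(\Gamma))$.

Now let $\beta=1$ and fix $s\in(r,R)$. We define the \emph{free fall} $\bw$ in $U_s$ by an ordinary differential equation, and subtract it from $\bu$:
\[
\cD\bw=-\nabla S,\qquad \bw(0)=\bw_t(0)=0,\qquad \bv:=\bu-\bw.
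\]
Multiplication by $\BB$ is bounded on $H^1(U_s)$. Integrating the equation once and using Proposition \ref{p:near} and Gr\"onwall's inequality, we get
\begin{equation}\label{fall}
\|\bw\|_{H^1(U_s)}+\|\bw_t\|_{H^1(U_s)}\le C(n_3+In_3),\qquad t\le t_*.
\end{equation}
For every $\xi\in H^1$ supported in $B_s(x_0)$ we have
\begin{equation}\label{veq}
\int_\Omega\rho\,\cD\bv\cdot\xi+\cE(\bv,\xi)=-\cE(\bw,\xi).
\end{equation}
Moreover,
\begin{equation}\label{av}
\ba=\cD\bv+\kappa\rho(\bu\cdot\nu)\nu\qquad\text{on }\Gamma.
\end{equation}

\section{The inverse problem}\label{s:inverse}

\subsection{Statement of the main results}

Consider two sources $\bff^{(1)}$, $\bff^{(2)}$ of the form \eqref{source}, with $P^{(j)}\in\Omega_{d_0}$ and $M^{(j)}\in L^2(0,T;\mathbb S)$. Let $S^{(j)}$ and $\ba^{(j)}$ be their data. We measure the distance between the sources by
\[
\delta_k(t):=\big|I^k(M^{(1)}-M^{(2)})(t)\big|+\big|I^kM^{(1)}(t)\big|\,\big|P^{(1)}-P^{(2)}\big|.
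\]

\begin{theorem}[Lipschitz stability, gravity data]\label{t:gravity}
Let $\beta\in\{0,1\}$. There is $C$ such that, for all $t_0\in(0,T]$ and $1\le p\le\infty$,
\[
C^{-1}\|\delta_2\|_{L^p(0,t_0)}\le\|\nabla S^{(1)}-\nabla S^{(2)}\|_{L^p(0,t_0;L^2(B))}\le C\|\delta_2\|_{L^p(0,t_0)}.
\]
\end{theorem}

\begin{theorem}[Lipschitz stability, seismometer data]\label{t:seismo}
Let $\beta=1$, and assume \textup{(H1)} and \textup{(H2)}. There are $C$ and $t_*>0$ such that, for all $t_0\in(0,t_*]$,
\[
\|\delta_3\|_{L^2(0,t_0)}\le C\,\|\ba^{(1)}-\ba^{(2)}\|_{L^2(\Gamma\times(0,t_0))}.
\]
\end{theorem}

For the sources considered in \cite{BdHFV}, these estimates take the following sharp form.

\begin{corollary}\label{c:step}
Let $M^{(1)}$ and $M^{(2)}$ be constant, and put
\begin{equation}\label{delta}
\delta:=|M^{(1)}-M^{(2)}|+|M^{(1)}|\,|P^{(1)}-P^{(2)}|.
\end{equation}
Then, for $t_0\le T$,
\begin{equation}\label{step-g}
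C^{-1}t_0^2\,\delta\le\sup_{0\le t\le t_0}\|\nabla S^{(1)}(t)-\nabla S^{(2)}(t)\|_{L^2(B)}\le Ct_0^2\,\delta.
\end{equation}
Under the hypotheses of Theorem \ref{t:seismo}, for $t_0\le t_*$,
\begin{equation}\label{step-a}
C^{-1}t_0^3\,\delta\le\sup_{0\le t\le t_0}\|\ba^{(1)}(t)-\ba^{(2)}(t)\|_{L^2(\Gamma)}\le Ct_0^3\,\delta.
\end{equation}
\end{corollary}

In particular, if $|M^{(1)}|\ge m_0$ and the gravity data differ by at most $\varepsilon$, then
\[
|M^{(1)}-M^{(2)}|+|P^{(1)}-P^{(2)}|\le C(1+m_0^{-1})\,t_0^{-2}\,\varepsilon.
\]
This contains the main theorem of \cite{BdHFV}. Uniqueness holds in a wider class.

\begin{theorem}[uniqueness]\label{t:unique}
Let $t_0\in(0,T]$.
\begin{itemize}
\item[(i)] Let each of two sources be a finite sum of terms \eqref{source}, with distinct locations and with moment tensors that are not identically zero on $(0,t_0)$. Suppose that their gravity data agree on $(0,t_0)$, or that the hypotheses of Theorem \ref{t:seismo} hold and their seismometer data agree on $(0,t_0)$. Then they have the same number of terms, the same locations, and the same moment tensors on $(0,t_0)$.
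\item[(ii)] Let two sources \eqref{source} act in two media, with possibly different $\rho$, $\CC$, $\omega$, $\BB$, $\beta$ and $q$. Suppose that $M^{(1)}\not\equiv0$ on $(0,t_0)$ and that the gravity data agree on $(0,t_0)$. Then $P^{(1)}=P^{(2)}$. If both moment tensors are constant, then also $M^{(1)}=M^{(2)}$.
\end{itemize}
\end{theorem}

The results on seismometer data rest on a fact of potential theory. A \emph{multipole potential} is a finite sum of functions $Q(x-P)/|x-P|^{2l+1}$, where $Q$ is a real harmonic polynomial, homogeneous of degree $l\ge0$. The points $P$ are its \emph{poles}.

\begin{theorem}[rigidity]\label{t:rigid}
Let $V$ be a multipole potential. Let $\Sigma$ be a nonempty $C^1$ surface, with normal $\nu$, that does not meet the poles. If $(\nabla^2V)\nu=0$ on $\Sigma$, then $V\equiv0$.
\end{theorem}

This is not a case of uniqueness for a Cauchy problem. For example, the harmonic function $x_1x_2$ satisfies the condition on the plane $x_3=0$. In general, where $\nabla^2V\ne0$, the condition makes $\nabla V$ a Christoffel transform of $\Sigma$, as in the theory of isothermic surfaces \cite{Burstall}. A global argument is needed.

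\subsection{Proof of Theorem \ref{t:rigid}}

The plan is to continue $\Sigma$ to a surface that separates space and stays away from the poles, and then to apply an energy identity. The continuation uses invariant factors, in the manner of Darboux's theory of invariant algebraic hypersurfaces \cite{Jouanolou}. We need two lemmas. On complex vectors, the dot product is taken to be bilinear.

\begin{lemma}\label{l:cone}
Let $W=Q(x)/|x|^{2l+1}$, where $Q\ne0$ is real, harmonic and homogeneous of degree $l$. Put $K=\nabla^2W$.
\begin{itemize}
\item[(i)] $\det K\not\equiv0$.
\item[(ii)] Extend $W$ holomorphically near a point of the unit sphere. In this neighbourhood there is no holomorphic curve $\gamma$, with $\gamma\cdot\gamma=1$ and $\gamma'\ne0$, that carries a holomorphic vector $n\ne0$ satisfying
\[
n\cdot\gamma=n\cdot\gamma'=0,\qquad K(\gamma)n=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
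By homogeneity, $x\cdot\nabla W=-(l+1)W$ and $Kx=-(l+2)\nabla W$.

(i) Let $|Q|$ attain its maximum on the unit sphere at $\zeta$. We may assume $Q(\zeta)>0$. Then $K\zeta=(l+1)(l+2)Q(\zeta)\zeta$. On $\zeta^\perp$, the form $K$ is the spherical Hessian of $Q$ minus $(l+1)Q(\zeta)\,\mathrm{Id}$, which is negative definite. Hence $\det K(\zeta)\ne0$.

(ii) Suppose that $\gamma$ and $n$ exist. Since $K$ is symmetric, $n\cdot\nabla W=0$ along $\gamma$. Differentiating this relation and $n\cdot\gamma=0$, we get $n'\cdot\nabla W=0$ and $n'\cdot\gamma=0$.

Assume first that $n$ and $n'$ are independent on some disc. Then $\nabla W=b\gamma$ there, with $b=-(l+1)W(\gamma)$. Since $\gamma\cdot\gamma'=0$, the function $b$ is constant. Thus
\[
K\gamma'=b\gamma',\qquad K\gamma=-(l+2)b\gamma,\qquad Kn=0.
\]
If $n\cdot n\equiv0$, then both $n$ and $n'$ lie on the line orthogonal to $\gamma$ and $n$, contrary to our assumption. So we may suppose $n\cdot n\ne0$. Then $\gamma,\gamma',n$ is a basis, and $\tr K=0$ gives $b=0$. Hence $W$ and $\nabla W$ vanish on the cone over $\gamma$, which is noncharacteristic for $\Delta$. By uniqueness in the Cauchy--Kovalevskaya theorem, $W\equiv0$, a contradiction.

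Otherwise we may take $n$ constant, and the cone over $\gamma$ is an open piece of the plane $n\cdot x=0$. The harmonic function $n\cdot\nabla W$ vanishes on it together with its gradient. Therefore $(n\cdot x)^2$ divides the polynomial
\[
Z:=|x|^{2l+3}\,n\cdot\nabla W=(x\cdot x)\,n\cdot\nabla Q-(2l+1)(n\cdot x)Q.
\]
If $n\cdot n\ne0$, the plane is noncharacteristic, so $Z\equiv0$. Then $x\cdot x$ divides $Q$, which is impossible for a nonzero harmonic polynomial.

If $n\cdot n=0$, a real rotation and a scaling give $n=(1,i,0)$. Use the independent variables $w=x_1+ix_2$, $\bar w=x_1-ix_2$, $x_3$, so that
\[
n\cdot x=w,\qquad n\cdot\nabla=2\partial_{\bar w},\qquad \Delta=4\partial_w\partial_{\bar w}+\partial_3^2.
\]
Write $Q=Q_0(\bar w,x_3)+wQ_1(\bar w,x_3)+O(w^2)$. The terms of order $0$ and $1$ in $w$ of $Z$ vanish. This gives $Q_0=\alpha x_3^l$ for a constant $\alpha$, and $2x_3^2\partial_{\bar w}Q_1=(2l+1)\alpha x_3^l$. On the other hand, $\Delta Q=0$ gives $4x_3^2\partial_{\bar w}Q_1=-l(l-1)\alpha x_3^l$. Hence $(l+1)(l+2)\alpha=0$, so $w$ divides $Q$. Since $Q$ is real, $w\bar w$ divides $Q$.

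The part of $Q$ of lowest degree $m$ in $(x_1,x_2)$ is harmonic in these two variables. It is therefore a combination of $x_3^{l-m}w^m$ and $x_3^{l-m}\bar w^m$. No nonzero combination is divisible by $w\bar w$, so we again have a contradiction.
\end{proof}

The ring of real-analytic germs at a point is a unique factorization domain. Two germs that are coprime at a point remain coprime at nearby points. See \cite[Chapter 0, \S1]{GH}; the proofs there also apply over $\R$.

Given analytic vector fields $X_1,X_2,X_3$, call a nonzero germ $h$ \emph{invariant} if $h$ divides every $X_ah$. By the Leibniz rule, $h$ is invariant if and only if all its irreducible factors are. For a nonzero germ $g$ at $x$, let $p(g,x)$ be the product of its distinct invariant irreducible factors. It is defined up to a unit, and equals $1$ if there is no such factor.

\begin{lemma}\label{l:persist}
A function that represents $p(g,x)$ also represents $p(g,y)$ for all $y$ near $x$.
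\end{lemma}

\begin{proof}
Let $p_i$ be the distinct invariant irreducible factors of $g$ at $x$, and let $e_j$ be the other ones. Each $p_i$ is coprime to the remaining $p_{i'}$ and to one of its own first derivatives. Each $e_j$ is coprime to some $X_ae_j$. These properties persist at nearby points $y$. Hence $\prod p_i$ is invariant and has no repeated factor at $y$. An invariant irreducible germ at $y$ that divided $e_j$ would divide every $X_ae_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Suppose $V\not\equiv0$. Write $V=\sum_jV_j$, where $V_j\not\equiv0$ has the single pole $P_j$ and the poles are distinct. On the simply connected set $\cU:=\R^3\setminus\{P_j\}_j$ define
\[
H:=\nabla^2V,\qquad g:=\det H,\qquad X_a:=\sum_bH_{ab}\partial_b.
\]
Lemma \ref{l:cone}(i), applied to the most singular term at a pole, shows that $g\not\equiv0$.

\medskip\noindent\textbf{Step 1: A separating surface.}
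By Lemma \ref{l:persist}, we can cover $\cU$ by balls with analytic functions $p_\alpha$ that represent $p(g,y)$ at each of their points. On overlaps, the quotients $p_\alpha/p_{\alpha'}$ are analytic and do not vanish. Since $\cU$ is simply connected, we can change signs so that all these quotients are positive. Then
\[
\sigma:=\operatorname{sign}p_\alpha
\]
is well defined on $\cU$, and $\sigma=\pm1$ almost everywhere.

We claim that
\begin{equation}\label{divfree}
\dv(\sigma H)=0\quad\text{in the sense of distributions on }\cU.
\end{equation}
By invariance, $H\nabla p_\alpha=p_\alpha k_\alpha$ with $k_\alpha$ analytic. Also $\dv H=\nabla\Delta V=0$. Let $\eta$ be smooth and odd, with $\eta=1$ on $[1,\infty)$. For a test field $Y$ supported in one of the balls,
\[
\int\eta(p_\alpha/\epsilon)\,H\cdot\nabla Y=-\int\frac{p_\alpha}{\epsilon}\,\eta'(p_\alpha/\epsilon)\,k_\alpha\cdot Y.
\]
As $\epsilon\to0$, dominated convergence gives \eqref{divfree}.

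Next we show that $\sigma$ takes both values on open sets near a point of $\Sigma$. The function $g$ vanishes on $\Sigma$. Choose $x_*\in\Sigma$ where its order of vanishing $m$ is smallest. Some derivative $k$ of $g$ of order $m-1$ vanishes on $\Sigma$ and has $\nabla k(x_*)\ne0$. So $\Sigma=\{k=0\}$ near $x_*$, and the irreducible germ $k$ divides every analytic germ that vanishes on $\Sigma$. In particular, $k$ divides $g$ and $H\nabla k$. Thus $k$ is a simple factor of $p(g,x_*)$, and $\sigma$ changes sign across $\Sigma$ wherever the other factors do not vanish.

\medskip\noindent\textbf{Step 2: The surface avoids the poles.}
Fix $j$. Let $W$, of degree $l$, be the most singular term of $V_j$, and let $K=\nabla^2W$. In polar coordinates $x=P_j+\varrho\zeta$, the matrix $\widetilde H:=\varrho^{l+3}H$ extends analytically across $\varrho=0$, with $\widetilde H(0,\zeta)=K(\zeta)$. So do
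\[
\tilde g:=\det\widetilde H,\qquad \widetilde X_a:=\varrho^{l+4}X_a=\sum_b\widetilde H_{ab}\big(\zeta_b\,\varrho\,\partial_\varrho+(\nabla_\zeta)_b\big),
\]
where $\nabla_\zeta$ is the spherical gradient.

Suppose that $\tilde g$ has an irreducible factor $h$ at a point $(0,\zeta_0)$ that is invariant under the $\widetilde X_a$. By Lemma \ref{l:cone}(i), $h_0:=h(0,\cdot)$ is a nonzero germ. It vanishes at $\zeta_0$ and divides $K\nabla_\zeta h_0$. Complexify, and let $k$ be an irreducible factor of $h_0$. Then $k$ divides $K\nabla_\zeta k$. Arbitrarily near $\zeta_0$, the zero set of $k$ in the complex sphere contains a regular curve $\gamma$ on which $n:=\nabla_\zeta k\ne0$. This contradicts Lemma \ref{l:cone}(ii).

Hence $p(\tilde g,(0,\zeta_0))=1$ for every $\zeta_0$. For $\varrho>0$, powers of $\varrho$ are units and do not affect $p$. By Lemma \ref{l:persist} and compactness of the sphere, $p(g,y)=1$ in a punctured ball about $P_j$. Therefore $\sigma$ equals a constant $\sigma_j$ there.

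\medskip\noindent\textbf{Step 3: An energy identity.}
Choose $\epsilon$ so small that the balls $B_{2\epsilon}(P_j)$ are disjoint, do not contain $x_*$, and satisfy $\sigma=\sigma_j$ a.e.\ on $B_{2\epsilon}(P_j)$. Let $\widetilde V_j\in C^\infty(\R^3)$ agree with $V_j$ outside $B_\epsilon(P_j)$. Put
\[
V^\pm:=\sum_{\sigma_j=\pm1}\widetilde V_j,\qquad H^\pm:=\nabla^2V^\pm,\qquad
E:=\begin{cases}H^-&\text{where }\sigma=1,\\-H^+&\text{where }\sigma=-1.\end{cases}
\]
Outside the balls $\overline{B_\epsilon(P_j)}$ we have $2E=\sigma H-H^++H^-$, which is divergence free by \eqref{divfree}. In $B_{2\epsilon}(P_j)$, the matrix $E$ is the Hessian of a harmonic function. So $\dv E=0$ in $\R^3$.

Since $E\in L^2(\R^3)$ and $\nabla V^\pm\in H^1(\R^3)$, we may test against $\nabla(V^--V^+)$:
\[
0=\int_{\R^3}E\cdot(H^--H^+)=\int_{\R^3}|E|^2-\int_{\R^3}H^+\cdot H^-.
\]
The last integral equals $\int\Delta V^+\Delta V^-$, which is zero because the two Laplacians have disjoint supports. (This is the cancellation behind Earnshaw's theorem.) Thus $E=0$.

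By Step 1, each of the sums $\sum_{\sigma_j=1}V_j$ and $\sum_{\sigma_j=-1}V_j$ has zero Hessian on an open set. Both sums are analytic in $\cU$ and decay at infinity, so both vanish. Hence $V\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:unique}}

We first derive the counterpart of \eqref{gravity-exp} for seismometer data. It will be used again for stability. For $\psi\in C_c^\infty(B_{r/2}(x_0),\R^3)$ and $\bg\in L^2$ vanishing outside $\Omega_{d_0/2}$, define
\begin{equation}\label{Lambda}
\Lambda_\psi(\bg):=\int_\Gamma(\CC\nabla^2\cN[\bg])\nu\cdot\psi=\int_\Gamma2\mu\,(\nabla^2\cN[\bg])\nu\cdot\psi.
\end{equation}
The second equality follows from (H2), because $\cN[\bg]$ is harmonic near $\Gamma$.

\begin{lemma}\label{l:dual}
Let $\beta=1$, and assume \textup{(H1)}. There is $t_*>0$ such that, for every $\bff$ as in Section \ref{s:direct}, every $\psi$, and every $t_0\le t_*$,
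\[
\|\Lambda_\psi(I^3\bff)\|_{L^2(0,t_0)}\le C_\psi\Big(\|\ba\|_{L^2(\Gamma\times(0,t_0))}+t_0^{1/2}\|n_3\|_{L^2(0,t_0)}\Big).
\]
\end{lemma}

\begin{proof}
By density, we may assume that $\bff$ is smooth in time and vanishes near $t=0$. Let $J$ denote the expression in parentheses on the right. Note that $\|n_3+In_3\|_{L^1(0,t_0)}\le CJ$.

Put $\by:=\bv_{tt}$. On $\Gamma$, identity \eqref{av} reads
\[
\by+2\omega\times I\by+\BB I^2\by=\ba-\kappa\rho(\bu\cdot\nu)\nu.
\]
Gr\"onwall's inequality and $\bu=O_3$ in $H^1(U_s)$ give $\|\by\|_{L^2(\Gamma\times(0,t_0))}\le CJ$.

Take $\theta$, $\bz$, $\bb$ as in Proposition \ref{p:rellich}. Differentiate \eqref{veq} twice in time, choose $\xi=\bz$, and integrate over $(0,t_0)$. Integrating by parts and using \eqref{adjoint}, we obtain
\begin{equation}\label{green}
\int_0^{t_0}\!\!\int_\Gamma\by\cdot\bb=-\int_0^{t_0}\cE(\bw_{tt},\bz)\,dt.
\end{equation}
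The left-hand side is bounded by $C_\psi J\|\theta'\|_{L^2}$. On the right, write
\[
-\bw_{tt}=\nabla\Sf+\big(\nabla\Sn+2\omega\times\bw_t+\BB\bw\big).
\]
By Proposition \ref{p:near} and \eqref{fall}, the bracket has norm at most $C(n_3+In_3)$ in $H^1(U_s)$. Its contribution to \eqref{green} is therefore at most $C_\psi J\|\theta'\|_{L^2}$.

In the remaining term we integrate by parts, first in time and then in space:
\[
\int_0^{t_0}\cE(\nabla\Sf,\bz)\,dt=-\int_0^{t_0}\theta'\int_\Gamma(\CC\nabla^2I\Sf)\nu\cdot\psi+\int_0^{t_0}\!\!\int_\Omega\dv(\CC\nabla^2I\Sf)\cdot\bz_t.
\]
Proposition \ref{p:near} gives $I\Sf=\cN[I^3\bff]+O_3$ in $C^3(\overline{B_s(x_0)})$. So the last integral is at most $C_\psi J\|\theta'\|_{L^2}$. Replacing $I\Sf$ by $\cN[I^3\bff]$ in the boundary integral causes an error of the same size. Altogether,
\[
\Big|\int_0^{t_0}\theta'\,\Lambda_\psi(I^3\bff)\,dt\Big|\le C_\psi J\|\theta'\|_{L^2(0,t_0)}.
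\]
There is no condition on $\theta(0)$, so the functions $\theta'$ are dense in $L^2(0,t_0)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}(i)]
In this proof the constants may depend on the locations. Let $P_1,\dots,P_N$ be the distinct points that occur in either source. The difference $\bff$ of the sources takes values in the finite-dimensional space
\[
\cF:=\Big\{\bg=-\sum_iA_i\nabla q_{P_i}:\ A_i\in\mathbb S\Big\}.
\]
By \eqref{quadrupole}, outside $\Omega_{d_0/2}$ the function $\cN[\bg]$ is the multipole potential $\sum_iV_{A_i,P_i}$. This potential vanishes identically only if all the $A_i$ do. It is therefore enough to prove $\bff=0$ on $(0,t_0)$.

\medskip\noindent\textbf{Step 1: Gravity data.}
By analyticity and decay, $\|\nabla\cN[\bg]\|_{L^2(B)}$ is a norm on $\cF$. Since $\nabla S=0$ in $B$, estimate \eqref{gravity-exp} gives $n_2\le CIn_2$. Hence $n_2=0$ by Gr\"onwall's inequality, and $\bff=0$.

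\medskip\noindent\textbf{Step 2: Seismometer data.}
By \eqref{Lambda} and Theorem \ref{t:rigid}, the functionals $\Lambda_\psi$ separate the points of $\cF$. So finitely many of them satisfy $\|\bg\|\le C\sum_i|\Lambda_{\psi_i}(\bg)|$ on $\cF$. Since $\ba=0$, Lemma \ref{l:dual} gives
\[
\|n_3\|_{L^2(0,t_1)}\le Ct_1^{1/2}\|n_3\|_{L^2(0,t_1)}\qquad\text{for }t_1\le\min\{t_0,t_*\}.
\]
Thus $\bff$ and $\bu$ vanish up to a time $t_1>0$. We can restart at $t_1$ with the same constants, and reach $t_0$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}(ii)]
Apply \eqref{gravity-exp} to each source in its own medium. The potential in \eqref{quadrupole} does not depend on the medium or on $q$. With $A^{(j)}:=I^2M^{(j)}$ we get
\[
\big\|\nabla V_{A^{(1)}(t),P^{(1)}}-\nabla V_{A^{(2)}(t),P^{(2)}}\big\|_{L^2(B)}\le C\int_0^t\big(|A^{(1)}|+|A^{(2)}|\big).
\]
If $P^{(1)}\ne P^{(2)}$, the left-hand side is a norm of the pair $(A^{(1)}(t),A^{(2)}(t))$. Gr\"onwall's inequality then gives $M^{(1)}=0$ on $(0,t_0)$, which is excluded. If the moment tensors are constant, divide by $t^2$ and let $t\to0$ to obtain $M^{(1)}=M^{(2)}$.
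\end{proof}

\subsection{Proof of Theorems \ref{t:gravity} and \ref{t:seismo}}

For stability, the finite-dimensional estimates above must be uniform in the locations, including when the two locations merge.

\begin{lemma}\label{l:static}
Let $M^{(1)},M^{(2)}\in\mathbb S$ and $P^{(1)},P^{(2)}\in\Omega_{d_0}$. Put $\bg=-M^{(1)}\nabla q_{P^{(1)}}+M^{(2)}\nabla q_{P^{(2)}}$, and define $\delta$ by \eqref{delta}.
\begin{itemize}
\item[(i)] The quantities $\delta$, $\|\bg\|$ and $\|\nabla\cN[\bg]\|_{L^2(B)}$ are comparable, with constants independent of $M^{(j)}$ and $P^{(j)}$.
\item[(ii)] Under \textup{(H1)} and \textup{(H2)}, there are $\psi_1,\dots,\psi_m$ and $C$, independent of $M^{(j)}$ and $P^{(j)}$, such that $\delta\le C\sum_i|\Lambda_{\psi_i}(\bg)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q(|x|)$ is $C^2$, we have $\|\nabla\cN[\bg]\|_{L^2(B)}\le\kappa\|\bg\|\le C\delta$. For the lower bounds we use compactness. Take any sequence of parameters with $\delta=1$. We claim that a subsequence of
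\[
V_{M^{(1)},P^{(1)}}-V_{M^{(2)},P^{(2)}}=V_{M^{(1)}-M^{(2)},P^{(2)}}+\big(V_{M^{(1)},P^{(1)}}-V_{M^{(1)},P^{(2)}}\big)
\]
converges, with all derivatives and locally uniformly outside $\overline{\Omega_{d_0}}$, to a nonzero multipole potential $V$.

We may assume that $P^{(1)}$ and $P^{(2)}$ converge, and that
\[
M^{(1)}-M^{(2)}\to A,\qquad |P^{(1)}-P^{(2)}|\,M^{(1)}\to A',\qquad |A|+|A'|=1.
\]
If the limit points are different, then $M^{(1)}$ and $M^{(2)}$ converge, and their limits are not both zero. The claim follows in this case.

If the limit points coincide at $P$, a further subsequence converges to
\[
V=V_{A,P}+e\cdot\nabla V_{A',P},\qquad |e|=1.
\]
Here $e$ is the limit of the direction of $P^{(2)}-P^{(1)}$; it is arbitrary if the two points are equal along the subsequence. The two terms are homogeneous in $x-P$ of degrees $-3$ and $-4$. The first vanishes only if $A=0$. The second vanishes only if $A'=0$, because $V_{A',P}$ decays at infinity. So $V\not\equiv0$, which proves the claim.

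If (i) failed, some such limit would have $\nabla V=0$ in $B$, which is impossible. For (ii), take a sequence $(\psi_i)$ that is dense in $C_c^\infty(B_{r/2}(x_0),\R^3)$ for the uniform norm. If (ii) failed, for every $m$ there would be parameters with $\delta=1$ and $|\Lambda_{\psi_i}(\bg)|\le1/m$ for $i\le m$. By \eqref{Lambda}, the limit would satisfy $(\nabla^2V)\nu=0$ on $\partial\Omega\cap B_{r/2}(x_0)$. This contradicts Theorem \ref{t:rigid}.
\end{proof}

Let $\bff$, $S$, $\ba$ now be the differences of the two sources and of their data. Lemma \ref{l:static}, applied to the matrices $I^kM^{(j)}(t)$, shows that $n_k(t)$ and $\delta_k(t)$ are comparable.

\begin{proof}[Proof of Theorem \ref{t:gravity}]
Put $d(t):=\|\nabla S(t)\|_{L^2(B)}$. By \eqref{gravity-exp} and Lemma \ref{l:static}(i),
\[
d\le C(\delta_2+I\delta_2),\qquad \delta_2\le C(d+I\delta_2).
\]
By Gr\"onwall's inequality, the second bound implies $\delta_2\le C(d+Id)$. The operator $I$ has norm at most $T$ on $L^p(0,t_0)$, so both inequalities of the theorem follow.
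\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seismo}]
Lemmas \ref{l:static}(ii) and \ref{l:dual} give
\[
\|\delta_3\|_{L^2(0,t_0)}\le C\|\ba\|_{L^2(\Gamma\times(0,t_0))}+Ct_0^{1/2}\|\delta_3\|_{L^2(0,t_0)}.
\]
Decrease $t_*$ so that $Ct_*^{1/2}\le1/2$, and absorb the last term.
\end{proof}

\subsection{Proof of Corollary \ref{c:step} and optimality}

For constant moment tensors, $\delta_k(t)=t^k\delta/k!$. So \eqref{step-g} is Theorem \ref{t:gravity} with $p=\infty$, and the first inequality in \eqref{step-a} follows from Theorem \ref{t:seismo}. The second follows from $\|\bff\|\le C\delta$ and the next lemma, which does not use (H2).

\begin{lemma}\label{l:upper}
Let $\beta=1$, assume \textup{(H1)}, and fix $s\in(r,R)$. Let $\bff$ be independent of time, and put $L_0:=\|(\CC\nabla^2\cN[\bff])\nu\|_{L^2(\partial\Omega\cap B_s(x_0))}\le C\|\bff\|$. Then
\[
\|\ba(\tau)\|_{L^2(\Gamma)}\le C\big(\tau^3L_0+\tau^{7/2}\|\bff\|\big),\qquad 0<\tau\le t_*.
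\]
\end{lemma}

\begin{proof}
Here $n_k=t^k\|\bff\|/k!$. By Proposition \ref{p:near} and the rule for time derivatives, $\bw$ is $C^3$ with values in $H^1(U_s)$. It satisfies $\bw=\bw_t=\bw_{tt}=0$ at $t=0$, and
\begin{equation}\label{wttt}
\big\|\bw_{ttt}(t)+t\nabla\cN[\bff]\big\|_{H^1(U_s)}\le Ct^2\|\bff\|.
\end{equation}

Take $\chi\in C_c^\infty(B_s(x_0))$ equal to $1$ near $\overline{B_r(x_0)}$. Let $\by$ solve \eqref{local} with $\cH=H^1$, $F=0$ and $G(\xi)=-\cE(\bw_{tt},\chi\xi)$. By \eqref{veq}, the fields $I^2\by$ and $\bu-\chi\bw$ solve \eqref{local} with right-hand sides that agree near $\overline{B_r(x_0)}$. Proposition \ref{p:speed} gives $\bv_{tt}=\by$ in $U_r$ for $t\le t_*$.

Integration by parts gives
\[
\big|\cE(\nabla\cN[\bff],\chi\xi)\big|\le C\big(L_0\|\xi\|_{L^2(\partial\Omega)}+\|\bff\|\,\|\xi\|\big).
\]
Recall that $\|\xi\|\le\tau^{1/2}\|\xi\|_\tau$ and $\|\xi\|_{H^1}\le\tau^{-1/2}\|\xi\|_\tau$. With \eqref{wttt}, we obtain on $(0,\tau)$
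\[
|G_t(\xi)|\le C\big(\tau L_0+\tau^{3/2}\|\bff\|\big)\|\xi\|_\tau.
\]
By Proposition \ref{p:energy}(ii), $\by$ satisfies the asserted bound. The other terms in \eqref{av} are $2\omega\times I\by+\BB I^2\by+\kappa\rho(\bu\cdot\nu)\nu$, and their norm is at most $C\tau^4\|\bff\|$.
\end{proof}

\begin{remark}\label{r:aniso}
Theorem \ref{t:seismo} is false without (H2), even for smooth coefficients. Let $\Omega$ be smooth, $\rho=1$, $\omega=0$, $\BB=0$. Fix $P$, and let $M\in\mathbb S$ be nonzero and axially symmetric about the line through $P$ and $x_0$. Then $H:=\nabla^2V_{M,P}$ is invertible at $x_0$. Extend $\nu$ smoothly, let $\Pi$ be the projection onto $\nu^\perp$, and put $H_0:=\Pi H\Pi$. We have $H_0\ne0$ near $x_0$. There define
\[
\CC A:=\frac{A+A^\top}{2}-\frac{H\cdot A}{|H|^2}\,H+\frac{H_0\cdot A}{|H_0|^2}\,H_0.
\]
Since $H_0\cdot H=|H_0|^2$, this tensor is positive definite on symmetric matrices and $\CC H=H_0$. Join it to an isotropic tensor with a cutoff, and take $R$ small.

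For the constant sources $(2M,P)$ and $(M,P)$ we then have $L_0=0$. Lemma \ref{l:upper} gives $\|\ba^{(1)}(t)-\ba^{(2)}(t)\|_{L^2(\Gamma)}\le Ct^{7/2}$, so the estimate of Theorem \ref{t:seismo} fails as $t_0\to0$.
\end{remark}

\begin{remark}
The condition $\tr M=0$ cannot be dropped either. In the homogeneous isotropic setting of \cite{BdHFV}, the tensor $M=\mathrm{Id}$ produces a radial displacement. Until this reaches $\partial\Omega$, Newton's theorem gives $S^+=0$.
\end{remark}

\section{Concluding remarks}

In a self-gravitating, heterogeneous Earth, measurements over an arbitrarily short time determine the location of a source and the history of its moment tensor, with Lipschitz stability. This remains true for instruments fixed to the ground. For a step source, the cancellation between gravity and ground acceleration costs exactly one power of the observation time.

Some questions remain. Assumption \eqref{garding} excludes fluid regions, and the profile $q$ is not allowed to be a Dirac mass. We have not treated the tilt of the instruments, or ruptures distributed continuously over a fault. Finally, Remark \ref{r:aniso} shows that anisotropy on $\Gamma$ can destroy the rate $t_0^{-3}$, but we do not know whether it can destroy uniqueness.

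\appendix

\section{Energy estimates}\label{s:app}

\subsection{Proof of Proposition \ref{p:energy}}

Suppose first that $F$ and $G$ are smooth in time, take values in $L^2$, and vanish near $t=0$. Existence, uniqueness and smoothness follow as in Theorem \ref{t:direct}. Take $\xi=\by_t$. The Coriolis term does no work, so
\[
\frac12\int_\Omega\rho|\by_t|^2+\frac12\cE(\by,\by)=\int_0^t\!\!\int_\Omega(F-\rho\BB\by)\cdot\by_t+G(t)(\by(t))-\int_0^tG_t(\by).
\]
Put $e(t):=\sup_{[0,t]}(\|\by_t\|^2+\|\by\|_{H^1}^2)$. By \eqref{garding}, $G(0)=0$ and Gr\"onwall's inequality,
\begin{equation}\label{app1}
e(t)\le Ce(t)^{1/2}\int_0^t\|F\|+C\int_0^t\sup_{t''\le t}\big|G_t(t')(\by(t''))\big|\,dt'.
\end{equation}
This gives (i). Existence and \eqref{app1} extend to general data by density.

In (ii), the first claim follows from the trace inequality $\|\xi\|_{L^2(\partial\Omega)}^2\le C\|\xi\|\,\|\xi\|_{H^1}$. For $t\le\tau$ we have $\|\by(t)\|_\tau^2\le2\tau e(\tau)$. So \eqref{app1} gives $e(\tau)\le CL\tau^{3/2}e(\tau)^{1/2}$, and hence $\|\by(\tau)\|_\tau\le CL\tau^2$.\qed

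\subsection{Proof of Proposition \ref{p:speed}}

We use the classical method of exponential weights. After mollifying in time, we may assume that $\by$ is smooth with values in $\cH$. For $\epsilon>0$ and $\gamma\ge1$, put
\[
\varphi:=\gamma\,(\dist(x,K)-\epsilon)_+,\qquad Y:=e^\varphi\by.
\]
Take $\xi=e^\varphi Y_t$ in \eqref{local}. Since $\xi=\by_t$ near $K$, the right-hand side does not depend on $\gamma$. We have
\begin{align*}
\cE(\by,\xi)&=\int_\Omega\CC(\nabla Y-Y\otimes\nabla\varphi)\cdot(\nabla Y_t+Y_t\otimes\nabla\varphi)\\
&=\frac{d}{dt}\Big(\frac12\cE(Y,Y)-\int_\Omega\CC(Y\otimes\nabla\varphi)\cdot\nabla Y\Big)+\int_\Omega\CC(2\nabla Y-Y\otimes\nabla\varphi)\cdot(Y_t\otimes\nabla\varphi).
\end{align*}
By \eqref{garding}, for a large constant $C_1$ the quantity
\[
e:=\frac12\int_\Omega\rho|Y_t|^2+\frac12\cE(Y,Y)-\int_\Omega\CC(Y\otimes\nabla\varphi)\cdot\nabla Y+C_1\gamma^2\|Y\|^2
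\]
is comparable to $\|Y_t\|^2+\|\nabla Y\|^2+\gamma^2\|Y\|^2$, uniformly in $\gamma$. Hence $e'\le2c\gamma e+C_{\by}$, where $c$ depends only on the coefficients and $\Omega$, and $C_{\by}$ is independent of $\gamma$. It follows that $\|\exp(\varphi-c\gamma t)\,\by(t)\|$ stays bounded as $\gamma\to\infty$. Thus $\by(x,t)=0$ for $\dist(x,K)>ct+\epsilon$.\qed

\subsection{Proof of Proposition \ref{p:rellich}}

The field $\bz-\theta\psi$ is obtained by solving a problem of type \eqref{local} in $H^1_0$, backward in time. Its right-hand side is smooth in time, takes values in $L^2$, and is supported in $B_{r/2}(x_0)$. Proposition \ref{p:speed} gives the assertion on the support; we enlarge $c$, if necessary, so that it also applies to this problem.

On $\overline{U_r}$ the tensor $\CC$ is Lipschitz, and \eqref{garding} implies strong ellipticity:
\[
\CC(p\otimes\eta)\cdot(p\otimes\eta)\ge c_0|p|^2|\eta|^2.
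\]
Solutions of such a system with $L^2$ right-hand side and smooth Dirichlet data on a $C^2$ boundary belong to $H^2$ \cite[Theorems 4.16 and 4.18]{McLean}. Hence $\bz\in C^\infty([0,t_0];H^2)$.

Put $e:=\sup_t(\|\bz_t\|^2+\|\bz\|_{H^1}^2)$ and $\Gamma_0:=\Gamma\times(0,t_0)$. Multiplying \eqref{adjoint} by $\bz_t$ and using \eqref{garding} and Gr\"onwall's inequality, we get
\begin{equation}\label{app2}
e\le C_\psi\|\bb\|_{L^2(\Gamma_0)}\|\theta'\|_{L^2}.
\end{equation}

Next we use the Rellich multiplier, as in the hidden regularity estimates of \cite{LLT}. Let $h$ be a $C^1$ vector field equal to $\nu$ on $\Gamma$. Multiply \eqref{adjoint} by $(\nabla\bz)h$ and integrate by parts. With $p:=\partial_\nu\bz$, and since $\rho$ and $\CC$ are Lipschitz on the support of $\bz$,
\[
\Big|\int_{\Gamma_0}\Big(\bb\cdot p-\frac12\CC\nabla\bz\cdot\nabla\bz+\frac12\rho|\bz_t|^2\Big)\Big|\le Ce.
\]
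On $\Gamma$ we have $\nabla\bz=p\otimes\nu+\theta\nabla_\Gamma\psi$, where $\nabla_\Gamma$ is the tangential gradient. Therefore
\[
\bb\cdot p-\frac12\CC\nabla\bz\cdot\nabla\bz=\frac12\CC(p\otimes\nu)\cdot(p\otimes\nu)-\frac12\theta^2\,\CC\nabla_\Gamma\psi\cdot\nabla_\Gamma\psi.
\]
Strong ellipticity and $\|\theta\|_{L^2}\le t_0\|\theta'\|_{L^2}$ now give $\|\bb\|_{L^2(\Gamma_0)}^2\le C_\psi(e+\|\theta'\|_{L^2}^2)$. Together with \eqref{app2}, this proves the estimate.\qed

\begin{thebibliography}{99}

\bibitem{BdHFV} L.~Baldassari, M.~V.~de Hoop, E.~Francini, and S.~Vessella, \emph{Early-warning inverse source problem for the elasto-gravitational equations}, SIAM J. Appl. Math., 84 (2024), pp.~831--855; arXiv:2304.03118.

\bibitem{BdHK} S.~Bhattacharyya, M.~V.~de Hoop, and V.~Katsnelson, \emph{Recovery of piecewise smooth parameters in an acoustic-gravitational system of equations from exterior Cauchy data}, arXiv:2410.06360.

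\bibitem{Burstall} F.~E.~Burstall, \emph{Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems}, arXiv:math/0003096.

\bibitem{DT} F.~A.~Dahlen and J.~Tromp, \emph{Theoretical Global Seismology}, Princeton University Press, 1998.

\bibitem{dHHP} M.~V.~de Hoop, S.~Holman, and H.~Pham, \emph{On the system of elastic-gravitational equations describing the oscillations of the earth}, arXiv:1511.03200.

\bibitem{dHOT} M.~V.~de Hoop, L.~Oksanen, and J.~Tittelfitz, \emph{Uniqueness for a seismic inverse source problem modeling a subsonic rupture}, arXiv:1511.01270.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Harms} J.~Harms, J.-P.~Ampuero, M.~Barsuglia, E.~Chassande-Mottin, J.-P.~Montagner, S.~N.~Somala, and B.~F.~Whiting, \emph{Transient gravity perturbations induced by earthquake rupture}, Geophys. J. Int., 201 (2015), pp.~1416--1425.

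\bibitem{Heaton} T.~H.~Heaton, \emph{Correspondence: Response of a gravimeter to an instantaneous step in gravity}, Nature Communications, 8 (2017), doi:10.1038/s41467-017-01348-z.

\bibitem{HK} G.~Hu and Y.~Kian, \emph{Uniqueness and stability for the recovery of a time-dependent source in elastodynamics}, arXiv:1810.09662.

\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{Juhel} K.~Juhel et al., \emph{Normal mode simulation of prompt elastogravity signals induced by an earthquake rupture}, Geophys. J. Int., 216 (2019), pp.~935--947.

\bibitem{LLT} I.~Lasiecka, J.-L.~Lions, and R.~Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl., 65 (1986), pp.~149--192.

\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

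\bibitem{Vallee} M.~Vall\'ee, J.-P.~Ampuero, K.~Juhel, P.~Bernard, J.-P.~Montagner, and M.~Barsuglia, \emph{Observations and modeling of the elastogravity signals preceding direct seismic waves}, Science, 358 (2017), pp.~1164--1168.

\end{thebibliography}

\end{document}
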